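\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\ex}{ex}
\newcommand{\vsp}{\vspace{2mm}}
\begin{document}
\title{\textbf{Edge Clique Cover of Graphs with No Induced Biclique}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cc(G)$ be the least number of cliques needed to cover the edges of a graph $G$. Nguyen, Scott, Seymour and Thomass\'e [European J. Combin. 118 (2024)] proved that an $n$-vertex graph with no induced $K_{s,t}$ satisfies $\cc(G)=O(n^{2-1/(s+t)})$, leaving the correct exponent open. We prove that excluding an induced $K_{t,t}$, $t\geq 2$, forces $\cc(G)=O(n^{2-1/t})$. This extends the K\H{o}v\'ari--S\'os--Tur\'an theorem, and it is best possible whenever that theorem is. We also prove that if $s\geq 4$, and either $t\leq 1$ or $s>12t$, then excluding an induced $K_{s,t}$ forces $\cc(G)=O(n^{2-2/(s-1)}\log^5 n)$. Lower bounds for off-diagonal Ramsey numbers show that this is sharp up to logarithmic factors. Thus, for each $t$, the exponent is determined for all but finitely many $s$.
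\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and simple. We write $\omega(G)$ and $\alpha(G)$ for the largest size of a \textit{clique} and of a \textit{stable set} of $G$. A graph is \textit{$H$-free} if none of its induced subgraphs is isomorphic to $H$. For $s\geq t\geq 0$, the \textit{biclique} $K_{s,t}$ is the complete bipartite graph with sides of sizes $s$ and $t$. In particular, $G$ is $K_{s,0}$-free exactly when $\alpha(G)<s$. A clique \textit{covers} the edges with both ends in it, and the (\textit{edge}) \textit{clique cover number} $\cc(G)$ is the least number of cliques which together cover $E(G)$.

Erd\H{o}s, Goodman and P\'osa \cite{egp} showed that $\cc(G)\leq \lfloor n^2/4\rfloor$ for every graph on $n$ vertices, and balanced bicliques attain this bound. So excluding an induced subgraph $H$ can lower the bound for all large $n$ only if $H$ is a biclique. Let $f_{s,t}(n)$ denote the maximum of $\cc(G)$ over all $K_{s,t}$-free graphs $G$ on at most $n$ vertices.

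For the claw $K_{3,1}$, Javadi and Hajebi \cite{jh} proved that $\cc(G)\leq n$ if $G$ is connected and $\alpha(G)\geq 3$. They asked whether a linear bound survives for larger stars and larger stable sets. Nguyen, Scott, Seymour and Thomass\'e \cite{nsst} showed that it does not, by proving $f_{4,0}(n)\geq n^{6/5-o(1)}$, and they took up the problem of estimating $f_{s,t}(n)$ for all bicliques. Confirming a conjecture of Hajebi, they proved that $f_{s,t}(n)=O(n^{2-1/(s+t)})$ for $s\geq t\geq 2$. They also obtained the exponent $3/2$ for $t=2$ and $s\leq 3$, and the upper bound $2-1/(s-1)$ on the exponent for $t\leq 1$. These results leave polynomial gaps. For instance, they place the exponent for $K_{3,3}$ between $5/3$ and $11/6$. In this paper, we close the gap for balanced bicliques (as far as the Zarankiewicz problem allows) and for all sufficiently unbalanced ones. Our main results are the following two theorems.

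\begin{thm}\label{thm:main1}
Let $t\geq 2$. Then
\[
f_{t,t}(n)=O(n^{2-1/t})\qquad\text{and}\qquad f_{t+1,t}(n)=O\big(n^{2-1/t}(\log n)^{1/t}\big).
\]
Moreover, $f_{s,t}(n)=O(n^{2-1/(s-1)})$ for every $s\geq t+2$.
\end{thm}

\begin{thm}\label{thm:main2}
Let $s\geq 4$, and suppose that either $t\leq 1$ or $s>12t$. Then
\[
f_{s,t}(n)=O\big(n^{2-2/(s-1)}\log^5 n\big).
\]
\end{thm}

A clique of a bipartite graph covers at most one edge. Hence any improvement of the first bound in Theorem~\ref{thm:main1} would improve the bound $\ex(n,K_{t,t})=O(n^{2-1/t})$ of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}, which is conjectured to be tight. Theorem~\ref{thm:main2} is matched by complements of Ramsey graphs.

\begin{cor}\label{cor:tight}
The following hold.
\begin{itemize}
\item[\rm (i)] If $t\geq 2$ and $\ex(n,K_{t,t})=\Omega(n^{2-1/t})$, then $f_{t,t}(n)=\Theta(n^{2-1/t})$ and $f_{t+1,t}(n)=n^{2-1/t+o(1)}$. In particular, $f_{3,3}(n)=\Theta(n^{5/3})$.
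\item[\rm (ii)] For $s,t$ as in Theorem~\ref{thm:main2}, we have $f_{s,t}(n)=n^{2-2/(s-1)+o(1)}$.
\end{itemize}
\end{cor}

The lower bound in (ii) relies on \cite{mv} for $s=4$, and on the preprint \cite{bradac} for $s\geq 5$. None of our upper bounds depends on these works. The proof of Theorem~\ref{thm:main2} goes through the following inequality of Ramsey--Tur\'an type, which we have not seen stated before.

\begin{thm}\label{thm:rt}
Let $c\geq 2$, and let $\Gamma$ be a graph on $n$ vertices with $\omega(\Gamma)\leq c$. Then $|E(\Gamma)|\leq \alpha(\Gamma)\, n^{2-2/c}$.
\end{thm}

We do not determine the exponent when $t\geq 2$ and $t+2\leq s\leq 12t$. The two kinds of examples above suggest the following.

\begin{qst}
Is it true that $f_{s,t}(n)\leq n^{2-\min\{1/t,\,2/(s-1)\}+o(1)}$ for all $s\geq t\geq 2$?
\end{qst}

We use a simple covering device from \cite{jh}, seen most clearly in its Theorems 7.1 and 8.1. If the neighbours of a vertex $v$ in a set $Y$ form a clique, then one clique $N[v,Y]$ covers all edges from $v$ to $Y$, and its cost can be charged to $v$. In \cite{jh}, suitable sets $Y$ are found by sorting the vertices according to their neighbours in a stable set of size three. The proof of Theorem~\ref{thm:main1} has a similar step, in which we sort them according to a random part of a maximum stable set. The plan of deleting a vertex whose neighbourhood is the union of few cliques is also that of \cite{nsst}; the gain comes from adapting the sample to the number of neighbours in the stable set. For Theorem~\ref{thm:main2}, one vertex at a time is not enough. There we delete a set of nearly pairwise adjacent vertices, using the cliques $N[v,Y]$ for the edges that go far from it and random cliques for the others.

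Section~\ref{sec:tools} collects three standard tools, and Section~\ref{sec:examples} gives the lower bounds. In Section~\ref{sec:outline}, we reduce the main results to three statements. These are proved in Sections~\ref{sec:balanced}, \ref{sec:alpha} and \ref{sec:unbalanced}.

\subsection{Notation and terminology}
For $X\subseteq V(G)$, we write $\alpha(X)$ and $\omega(X)$ for the parameters of the induced subgraph $G[X]$, and $\theta(X)$ for the least number of cliques with union $X$. The set of neighbours of $v$ is $N(v)$, and $N[v,Y]=\{v\}\cup (N(v)\cap Y)$. Note that $N[v,Y]$ is a clique whenever $Y$ is. A \textit{non-neighbour} of $v$ is a vertex distinct from $v$ and nonadjacent to it. A set $Z$ is \textit{complete} to $W$ if $Z\subseteq N(w)$ for all $w\in W$. Thus, in a $K_{s,t}$-free graph, every set $Z$ complete to a stable set of size $t$ has $\alpha(Z)\leq s-1$. The set of edges with one end in $X$ and the other in $Y$ is $E(X,Y)$, where $X$ and $Y$ may intersect. The symbol $\ex(n,H)$ denotes the maximum number of edges in an $n$-vertex graph with no subgraph (induced or not) isomorphic to $H$. Logarithms are to base two, and implied constants may depend on $s$, $t$ and $c$.

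\section{Finding large cliques}\label{sec:tools}
We begin with a form of the bound of Erd\H{o}s and Szekeres \cite{es}.

\begin{lem}\label{lem:ramsey}
Let $a\geq 1$ be an integer, and let $X$ be a set of vertices with $\alpha(X)\leq a$. Then $|X|\leq a\,\omega(X)^a$, and so $\omega(X)\geq |X|^{1/a}/2$.
\end{lem}
\begin{proof}
Let $m=\omega(X)$. We show by induction on $a$ that $|X|\leq m+m^2+\cdots+m^a$, the case $a=1$ being clear. Every vertex of $X$ either lies in a fixed maximum clique of $G[X]$ or is a non-neighbour of one of its $m$ vertices. The non-neighbours in $X$ of a vertex of $X$ have independence number at most $a-1$. Hence $|X|\leq m(1+m+\cdots+m^{a-1})$. The last assertion follows since $a^{1/a}\leq 2$.
\end{proof}

\begin{lem}\label{lem:greedy}
Let $0<\gamma\leq 2/3$, $\lambda>0$ and $y\geq 0$. Suppose that $\omega(Z)\geq \lambda|Z|^{\gamma}$ for every $Z\subseteq X$ with $|Z|>y$. Then there are at most $3|X|^{1-\gamma}/\lambda$ cliques in $X$ whose union contains all but at most $y$ vertices of $X$.
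\end{lem}
\begin{proof}
While the set $Z$ of remaining vertices has more than $y$ members, remove a maximum clique from it. By concavity, each removal decreases $|Z|^{1-\gamma}$ by at least $(1-\gamma)|Z|^{-\gamma}\cdot\lambda|Z|^{\gamma}\geq \lambda/3$.
\end{proof}

The third tool is dependent random choice (see \cite{fs}).

\begin{lem}\label{lem:drc}
Let $F$ be a bipartite graph with nonempty sides $A,B$ and at least $p|A||B|$ edges, where $p>0$. Let $\mathscr{W}$ be a family of nonempty subsets of $A$, each with at most $q|B|$ common neighbours. Then, for every integer $h\geq 1$, there is a set $U\subseteq A$ which is contained in the neighbourhood of a vertex of $B$, includes no member of $\mathscr{W}$, and satisfies $|U|\geq p^h|A|-q^h|\mathscr{W}|$.
\end{lem}
\begin{proof}
Choose $h$ vertices of $B$ uniformly and independently, and let $U_0$ be their common neighbourhood. By convexity, the expected size of $U_0$ is at least $p^h|A|$. The expected number of members of $\mathscr{W}$ included in $U_0$ is at most $q^h|\mathscr{W}|$. Remove one vertex from each such member.
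\end{proof}

\section{Extremal examples}\label{sec:examples}
Both constructions in this section are known; the second is the one used in \cite{nsst}, applied to newer Ramsey graphs.

\begin{lem}\label{lem:lower1}
For $s\geq t\geq 2$, we have $f_{s,t}(n)\geq \ex(n,K_{t,t})/2$.
\end{lem}
\begin{proof}
Take an extremal graph for $K_{t,t}$, and keep a bipartite subgraph $G$ with at least half of its edges. Then $G$ is $K_{s,t}$-free and $\cc(G)=|E(G)|$.
\end{proof}

Let $r(s,k)$ be the least $n$ such that every graph on $n$ vertices has a stable set of size $s$ or a clique of size $k$. The following is due to Mattheus and Verstraete for $s=4$, and to Brada\v{c} in general.

\begin{thm}{\rm \cite{mv,bradac}}\label{thm:ramseylower}
For every $s\geq 4$, there is $a>0$ such that $r(s,k)\geq k^{s-1}/(\log k)^a$ for all sufficiently large $k$.
\end{thm}

\begin{lem}\label{lem:lower2}
For $s\geq 4$ and $0\leq t\leq s$, we have $f_{s,t}(n)\geq n^{2-2/(s-1)}/(\log n)^{O(1)}$.
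\end{lem}
\begin{proof}
Let $n$ be large and $k=\lceil n^{1/(s-1)}(\log n)^a\rceil$, with $a$ as in Theorem~\ref{thm:ramseylower}. Then $r(s,k)>n$, so some graph $G$ on $n$ vertices has $\alpha(G)<s$ and $\omega(G)<k$. This graph is $K_{s,t}$-free. By Tur\'an's theorem it has $\Omega(n^2)$ edges, and each clique covers fewer than $k^2$ of them.
\end{proof}

\section{Outline of the proofs}\label{sec:outline}
Both main theorems are proved by covering the edges incident with some vertices, deleting these vertices, and repeating. For nearly balanced bicliques, a single vertex suffices, as we show in Section~\ref{sec:balanced}.

\begin{thm}\label{thm:vertexA}
Let $s\geq t\geq 2$, and let $G$ be a $K_{s,t}$-free graph on $n\geq 2$ vertices. Then $G$ has a vertex $v$ with
\[
\theta(N(v))=
\begin{cases}
O(n^{1-1/t}) & \text{if } s=t,\\
O(n^{1-1/t}(\log n)^{1/t}) & \text{if } s=t+1,\\
O(n^{1-1/(s-1)}) & \text{if } s\geq t+2.
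\end{cases}
\]
\end{thm}

In Section~\ref{sec:alpha}, we prove Theorem~\ref{thm:rt} and derive from it the case $t=0$ of Theorem~\ref{thm:main2}.

\begin{thm}\label{thm:alphaA}
Let $c\geq 3$, and let $G$ be a graph on $n\geq 2$ vertices with $\alpha(G)\leq c$. Then $\cc(G)=O(n^{2-2/c}\log^5 n)$.
\end{thm}

This is then used in Section~\ref{sec:unbalanced} to prove the following.

\begin{thm}\label{thm:setA}
Let $c\geq 3$ and $t\geq 1$, where either $t=1$ or $c\geq 12t$. Let $G$ be a $K_{c+1,t}$-free graph on $n\geq 2$ vertices. Then there is a nonempty set $Y\subseteq V(G)$ such that $E(Y,V(G))$ can be covered by $O(|Y|\,n^{1-2/c}\log^5 n)$ cliques.
\end{thm}

\begin{proof}[{\rm \textbf{Proof of Theorem~\ref{thm:main1}.}}]
Let $v$ be as in Theorem~\ref{thm:vertexA}, and write $N(v)$ as the union of $\theta(N(v))$ cliques $Q$. The cliques $N[v,Q]$ cover all edges incident with $v$. Delete $v$ and repeat. There are fewer than $n$ steps, and the bounds in Theorem~\ref{thm:vertexA} increase with $n$.
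\end{proof}

\begin{proof}[{\rm \textbf{Proof of Theorem~\ref{thm:main2}.}}]
Let $c=s-1$. For $t=0$, apply Theorem~\ref{thm:alphaA}. Otherwise, cover the edges incident with the set $Y$ of Theorem~\ref{thm:setA}, delete $Y$, and repeat until at most one vertex remains. The deleted sets have total size at most $n$.
\end{proof}

\begin{proof}[{\rm \textbf{Proof of Corollary~\ref{cor:tight}.}}]
Combine the main theorems with Lemmas~\ref{lem:lower1} and \ref{lem:lower2}. The bound $\ex(n,K_{3,3})=\Omega(n^{5/3})$ is due to Brown \cite{brown}.
\end{proof}

\section{Nearly balanced bicliques}\label{sec:balanced}
We show that, on average, a vertex of a maximum stable set has the property required in Theorem~\ref{thm:vertexA}.

\begin{proof}[{\rm \textbf{Proof of Theorem~\ref{thm:vertexA}.}}]
Let $I$ be a maximum stable set of $G$ and let $k=|I|$. For $u\notin I$, put $\tau(u)=N(u)\cap I$, which is nonempty. For a nonempty set $W\subseteq I$ with $|W|\leq t$, define
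\[
C(W)=\{u\notin I:\ W\subseteq \tau(u) \text{ and } |W|=\min\{t,|\tau(u)|\}\}.
\]

(1) \textit{For every such $W$, we have $\alpha(C(W))\leq s-1$.}\vsp

If $|W|=t$, this holds because $C(W)$ is complete to $W$. If $|W|<t$, then $\tau(u)=W$ for all $u\in C(W)$. So, for every stable set $J\subseteq C(W)$, the set $(I\setminus W)\cup J$ is stable. The choice of $I$ gives $|J|\leq |W|\leq s-1$. This proves (1).\vsp

For $0\leq j\leq \lceil\log k\rceil$, let $\rho_j=2^{-j}$, let $V_j=\{u\notin I: \rho_jk\leq |\tau(u)|<2\rho_jk\}$, and let $n_j=|V_j|$. These sets partition $V(G)\setminus I$. For $v\in I$, put $X_j(v)=N(v)\cap V_j$. Fix $\gamma$ with $0<\gamma\leq \min\{1/(s-1),2/3\}$.\vsp

(2) \textit{For all $v\in I$ and all $j$, we have $\theta(X_j(v))\leq 6\,(t/\rho_j)^{\gamma(t-1)}|X_j(v)|^{1-\gamma}$.}\vsp

Let $\eta=(\rho_j/t)^{t-1}$, and let $Z\subseteq X_j(v)$ be nonempty. Choose $w_1,\ldots,w_{t-1}\in I$ uniformly and independently, and put $W=\{v,w_1,\ldots,w_{t-1}\}$. Consider $u\in Z$, and let $d=|\tau(u)|$. If $d\geq t$, then $u\in C(W)$ with probability
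\[
\prod_{i=1}^{t-1}\frac{d-i}{k}\geq \Big(\frac{d}{tk}\Big)^{t-1}\geq \eta.
\]
If $d<t$, then at least one choice of $w_1,\ldots,w_{t-1}$ gives $W=\tau(u)$. So the probability is at least $k^{-(t-1)}\geq (d/(tk))^{t-1}\geq\eta$. Consequently, $|Z\cap C(W)|\geq \eta|Z|$ for some $W$. By (1) and Lemma~\ref{lem:ramsey}, $\omega(Z)\geq (\eta|Z|)^{\gamma}/2$. Now apply Lemma~\ref{lem:greedy} with $\lambda=\eta^\gamma/2$ and $y=0$. This proves (2).\vsp

Choose $v\in I$ uniformly at random, and let $E_j$ be the expectation of $\theta(X_j(v))$. The expectation of $|X_j(v)|$ is at most $2\rho_jn_j$. Since $\gamma(t-1)\leq 1$, (2) and Jensen's inequality yield the following.\vsp

(3) \textit{We have $E_j\leq 2\rho_jn$ and $E_j\leq 12t\,\rho_j^{1-\gamma t}\,n_j^{1-\gamma}$.}\vsp

Some $v\in I$ has $\theta(N(v))\leq \sum_jE_j$, so it remains to estimate this sum.

First, let $s=t$, and take $\gamma=2/(2t-1)$, so that $1-\gamma t<0$. By the first bound in (3), the terms with $\rho_j<n^{-1/t}$ contribute at most $4n^{1-1/t}$. By the second bound, the other terms are dominated by a geometric series with sum $O\big((n^{-1/t})^{1-\gamma t}n^{1-\gamma}\big)=O(n^{1-1/t})$.

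Next, let $s=t+1$, and take $\gamma=1/t$. Then H\"older's inequality gives
\[
\sum_jE_j\leq 12t\sum_jn_j^{1-1/t}\leq 12t\,(\log n+2)^{1/t}n^{1-1/t}.
\]

Finally, let $s\geq t+2$, and take $\gamma=1/(s-1)$. Then $1-\gamma t>0$, so $\sum_j\rho_j^{1-\gamma t}=O(1)$ and $\sum_jE_j=O(n^{1-\gamma})$.
\end{proof}

\section{Graphs with bounded independence number}\label{sec:alpha}
Theorem~\ref{thm:rt} says that a graph with bounded independence number and no large clique has few non-edges. We prove this first, and then use the scarcity of non-edges to build random cliques.

\subsection{Counting non-edges}
We work in the complement, and prove a stronger statement which supports induction. The calculation is related to the use of dependent random choice in Ramsey--Tur\'an theory \cite{sudakov,bhs}. We need the inequality of Motzkin and Straus \cite{ms}: for every graph $\Gamma$ and all nonnegative reals $(x_v)_{v\in V(\Gamma)}$,
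\begin{equation}\tag{MS}\label{eq:ms}
\Big(\sum_vx_v\Big)^2\leq \alpha(\Gamma)\Big(\sum_vx_v^2+\sum_v\sum_{u\in N(v)}x_ux_v\Big).
\end{equation}

\begin{lem}\label{lem:moment}
Let $c\geq 1$, and let $\Gamma$ be a graph on $n$ vertices with $\omega(\Gamma)\leq c$ and $\alpha(\Gamma)\leq m$. Let $d(v)$ be the degree of $v$. Then
\[
\sum_{v}d(v)^c\leq \binom{c}{2}m^cn^{c-1}.
\]
\end{lem}
\begin{proof}
We use induction on $c$. If $c=1$, then $\Gamma$ has no edges. So let $c\geq 2$, put $S=\sum_vd(v)^c$, and assume that $S>0$. Let $d(u,v)$ be the number of common neighbours of $u$ and $v$.\vsp

(1) \textit{For every vertex $v$ with $d(v)>0$, we have}
\[
d(v)\leq (c-1)m^{c-1}\qquad\text{\textit{and}}\qquad \sum_{u\in N(v)}d(u,v)^{c-1}\leq \binom{c-1}{2}m^{c-1}d(v)^{c-2}.
\]

The graph $\Gamma[N(v)]$ has clique number at most $c-1$, and the degree of $u$ in it is $d(u,v)$. Apply Lemma~\ref{lem:ramsey} to its complement for the first bound, and the induction hypothesis for the second. This proves (1).\vsp

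For $\mathbf{w}\in V(\Gamma)^{c-1}$, let $U(\mathbf{w})$ be the set of common neighbours of the entries of $\mathbf{w}$, and let $\sigma(\mathbf{w})=\sum_{v\in U(\mathbf{w})}d(v)$. A vertex $v$ lies in $U(\mathbf{w})$ for exactly $d(v)^{c-1}$ tuples $\mathbf{w}$, and two vertices $u,v$ both do so for exactly $d(u,v)^{c-1}$ tuples. In particular, $\sum_{\mathbf{w}}\sigma(\mathbf{w})=S$.

For each $\mathbf{w}$, apply \eqref{eq:ms} with $x_v=d(v)$ for $v\in U(\mathbf{w})$ and $x_v=0$ otherwise, and sum over $\mathbf{w}$. By the Cauchy--Schwarz inequality and $d(u)d(v)\leq (d(u)^2+d(v)^2)/2$, we obtain
\begin{align*}
\frac{S^2}{n^{c-1}}\leq \sum_{\mathbf{w}}\sigma(\mathbf{w})^2
&\leq m\Big(\sum_vd(v)^{c+1}+\sum_v\sum_{u\in N(v)}d(u)d(v)\,d(u,v)^{c-1}\Big)\\
&\leq m\Big(\sum_vd(v)^{c+1}+\sum_vd(v)^2\sum_{u\in N(v)}d(u,v)^{c-1}\Big).
\end{align*}
By (1), the last expression is at most $\big(c-1+\binom{c-1}{2}\big)m^cS=\binom{c}{2}m^cS$. Dividing by $S$ completes the proof.
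\end{proof}

\begin{proof}[{\rm \textbf{Proof of Theorem~\ref{thm:rt}.}}]
By convexity and Lemma~\ref{lem:moment}, the average degree of $\Gamma$ is at most $\binom{c}{2}^{1/c}\alpha(\Gamma)\,n^{1-2/c}$. Also, $\binom{c}{2}^{1/c}\leq 2$.
\end{proof}

\subsection{Covering the edges}
The next lemma is a one-sided version of an argument of Alon \cite{alon}.

\begin{lem}\label{lem:sample}
Let $D\geq 1$, and let $G$ be a graph on at most $n$ vertices, $n\geq 2$, in which every vertex has at most $D$ non-neighbours. Then, for every clique $Y$, the set $E(Y,V(G))$ can be covered by $O(D\log n)$ cliques.
\end{lem}
\begin{proof}
Mark each vertex outside $Y$ independently with probability $1/(4D)$. Let $Z$ be the set of marked vertices with no marked non-neighbour, and let $Q$ consist of $Z$ and all vertices of $Y$ adjacent to every vertex of $Z$. Then $Q$ is a clique. An edge $uv$ with $u\in Y$ and $v\notin Y$ is covered by $Q$ if $v$ is marked and no non-neighbour of $u$ or of $v$ is marked. This has probability at least $1/(8D)$. After $\lceil 16D\ln n\rceil$ independent trials, the expected number of such edges left uncovered is less than one. The clique $Y$ covers the edges inside $Y$.
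\end{proof}

If $\omega(G)=m$, then Theorem~\ref{thm:rt} suggests taking $D$ of order $mn^{1-2/c}$. Deleting a maximum clique would then cost about $n^{1-2/c}$ cliques per vertex, as desired. The vertices with unusually many non-neighbours are handled by recursion.

\begin{proof}[{\rm \textbf{Proof of Theorem~\ref{thm:alphaA}.}}]
Let $\beta=2-2/c$, so that $4/3\leq\beta<2$. For real $N\geq 1$, let $\varphi(N)$ be the maximum of $\cc(G)$ over all graphs $G$ with $\alpha(G)\leq c$ and at most $N$ vertices. Put $\ell=\ell(N)=\log N+2$ and $L=\lceil(18\ell)^3\rceil$. Fix $N_0$ such that $L\leq N$ whenever $N\geq N_0$.\vsp

(1) \textit{There is a constant $C_1$ such that $\varphi(N)\leq \ell L\,\varphi(3N/L)+C_1\ell^5N^{\beta}$ for all $N\geq N_0$.}\vsp

Let $G$ have at most $N$ vertices and $\alpha(G)\leq c$. We delete its vertices in at most $\ell$ stages, one for each $m=2^i$ with $i=\lceil\log N\rceil,\ldots,1,0$. Before deleting a set, we cover the remaining edges incident with it. At the start of stage $m$, the remaining graph $G'$ will have $\omega(G')\leq m$.

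By Theorem~\ref{thm:rt} applied to its complement, $G'$ has at most $mN^\beta$ non-edges. Let $D=2LmN^{\beta-1}$, and let $X$ be the set of vertices with more than $D$ non-neighbours in $G'$. Then $|X|\leq N/L$. Split $V(G')\setminus X$ into $L$ sets, each of size at most $2N/L$. Every edge of $G'$ incident with $X$ lies in the union of $X$ and one of these sets. So $L\,\varphi(3N/L)$ cliques cover all such edges. Delete $X$.

Now, as long as a clique $Y$ with $|Y|>m/2$ remains, cover its incident edges by Lemma~\ref{lem:sample} and delete it. This happens at most $2N/m$ times, and uses $O((N/m)D\ell)=O(L\ell N^\beta)$ cliques in all. Afterwards, the clique number is at most $m/2$, as required for the next stage. No vertex survives the stage $m=1$. Since $L=O(\ell^3)$, summing over the stages proves (1).\vsp

Choose $C_2\geq 2C_1$ such that $\varphi(N)\leq C_2\ell(N)^5N^\beta$ for $1\leq N\leq N_0$. We show by induction on $\lfloor \log N\rfloor$ that the same inequality holds for $N>N_0$. Here $1\leq 3N/L\leq N/2$ and $L^{\beta-1}\geq L^{1/3}\geq 18\ell$. Hence
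\[
\ell L\,\varphi(3N/L)\leq 9\ell L^{1-\beta}\cdot C_2\ell^5N^\beta\leq \tfrac12C_2\ell^5N^\beta,
\]
and (1) completes the induction.
\end{proof}

\section{Unbalanced bicliques}\label{sec:unbalanced}
In this section we prove Theorem~\ref{thm:setA}. Let $c$ and $t$ be as in its statement, and let $G$ be a $K_{c+1,t}$-free graph on $n\geq 2$ vertices. Let $\kappa$ be a constant which is sufficiently large in terms of $c$ and $t$. Call a set $Z\subseteq V(G)$ \textit{rich} if $\omega(Z)\geq |Z|^{2/c}/\kappa$. Call $Z$ \textit{poor} if it is not rich and $\alpha(Z)\leq c$. Put $y=0$ if $t=1$, and $y=\sqrt n$ if $t\geq 2$.

The following lemma describes a situation in which cliques of the form $N[v,Q]$ suffice.

\begin{lem}\label{lem:stars}
Let $A,R\subseteq V(G)$, where $A\neq\emptyset$ and $|A|\geq y/2$. Suppose that for every stable set $W\subseteq A$ of size $t$, every set $Z\subseteq R$ which is complete to $W$ and has $|Z|>y$ is rich. Then $E(A,R)$ can be covered by $O(|A|\,n^{1-2/c}\log n)$ cliques.
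\end{lem}
\begin{proof}
Suppose first that $t=1$. By Lemma~\ref{lem:greedy}, for each $v\in A$, the set $N(v)\cap R$ is the union of at most $3\kappa n^{1-2/c}$ cliques $Q$. The cliques $N[v,Q]$ form the required covering.

So let $t\geq 2$ and $c\geq 12t$. We may assume that $n$ is large, since otherwise the edges can be covered one at a time. We choose cliques greedily. At any moment, let $F$ be the set of pairs $(v,u)\in A\times R$ such that $vu$ is an edge not yet covered. Regard $F$ as a bipartite graph between $A$ and a disjoint copy of $V(G)$, and define $p$ by $|F|=p|A|n$.\vsp

(1) \textit{If $p\geq n^{-2/c}$, then some clique covers at least $x=pn^{2/c}/(2\kappa)$ pairs of $F$.}\vsp

Suppose not. If $Q$ is a clique of $G$ inside the $F$-neighbourhood of a vertex $v$ on either side, then $N[v,Q]$ covers at least $|Q|$ pairs. So every $F$-neighbourhood has clique number less than $x$.

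Let $\mathscr{W}$ be the family of stable sets of size $t$ in $A$. Let $Z$ be the set of common $F$-neighbours of some $W\in\mathscr{W}$. Either $|Z|\leq\sqrt n$, or $Z$ is rich, and in the latter case $|Z|<(\kappa x)^{c/2}=(p/2)^{c/2}n$. Thus $|Z|\leq qn$, where
\[
q=\max\{n^{-1/2},(p/2)^{c/2}\}<1.
\]
Let $h$ be the least positive integer with $q^h\leq n^{-t}$. If $q=n^{-1/2}$, then $h=2t$ and $p^h\geq n^{-4t/c}$. Otherwise, $p\geq q^{2/c}$ and $q^h>qn^{-t}\geq n^{-t-1/2}$, so again $p^h\geq n^{-4t/c}$. Since $4t/c\leq 1/3$ and $|\mathscr{W}|\leq n^t$, Lemma~\ref{lem:drc} gives a set $U\subseteq A$ with
\[
\alpha(U)\leq t-1,\qquad \omega(U)<x\leq n^{2/c},\qquad |U|\geq n^{-1/3}|A|-1\geq \tfrac12n^{1/6}-1.
\]
But Lemma~\ref{lem:ramsey} gives $|U|\leq t\,n^{2(t-1)/c}\leq t\,n^{1/6-2/c}$, a contradiction for large $n$. This proves (1).\vsp

The clique in (1) covers at least a fraction $1/(2\kappa|A|n^{1-2/c})$ of $F$. So after $O(|A|n^{1-2/c}\log n)$ steps we have $p<n^{-2/c}$. Fewer than $|A|n^{1-2/c}$ edges then remain, and we cover them one at a time.
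\end{proof}

The obstacle to applying Lemma~\ref{lem:stars} to all of $G$ is a large poor set. By Theorem~\ref{thm:rt}, such a set is almost a clique, and we shall see that most of a largest one can be deleted cheaply.

\begin{proof}[{\rm \textbf{Proof of Theorem~\ref{thm:setA}.}}]
Every set $Z$ complete to a stable set of size $t$ has $\alpha(Z)\leq c$, and so is either rich or poor. If no poor set has more than $y$ vertices, then Lemma~\ref{lem:stars} applies with $A=R=V(G)$, and we may take $Y=V(G)$.

Otherwise, let $B$ be a largest poor set, and let $b=|B|>y$. Since $1\leq\omega(B)<b^{2/c}/\kappa$, we have $b>\kappa^{c/2}\geq\kappa$. Thus $b$ is also large in terms of $c$ and $t$.\vsp

(1) \textit{If $T\subseteq B$ and $\alpha(T)<c/2$, then $|T|\leq c\,b^{1-1/c}<b/2$.}\vsp

We may assume that $T\neq\emptyset$. Let $a=\alpha(T)$, so that $a\leq (c-1)/2$. By Lemma~\ref{lem:ramsey}, $|T|\leq a\,\omega(B)^a\leq c\,b^{2a/c}\leq c\,b^{1-1/c}$. The last inequality in (1) holds as $b$ is large. This proves (1).\vsp

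Let $\delta=1/(2c+2)$, and define
\[
Y=\Big\{v\in B:|B\setminus N(v)|\leq \frac{\delta b}{2t}\Big\},\qquad
X=\{v\in V(G):|B\setminus N(v)|\leq \delta b\},\qquad R=V(G)\setminus X.
\]
Note that $Y\subseteq X$.\vsp

(2) \textit{We have $|Y|\geq b/2$ and $\alpha(X)\leq c$.}\vsp

By Theorem~\ref{thm:rt}, $G[B]$ has at most $\omega(B)b^{2-2/c}<b^2/\kappa$ non-edges. Hence
\[
\sum_{v\in B}|B\setminus N(v)|\leq b+2b^2/\kappa\leq 3b^2/\kappa.
\]
It follows that $|B\setminus Y|\leq 6tb/(\delta\kappa)\leq b/2$. Next, suppose that $J\subseteq X$ is a stable set of size $c+1$. The vertices of $J$ have at least $b-(c+1)\delta b=b/2$ common neighbours in $B$. Since $t-1<c/2$, (1) shows that these include a stable set of size $t$. So $G$ has an induced $K_{c+1,t}$, a contradiction. This proves (2).\vsp

(3) \textit{The set $E(Y,X)$ can be covered by $O(|Y|\,n^{1-2/c}\log^5 n)$ cliques.}\vsp

By (2) and the choice of $B$, every subset of $X$ with more than $b$ vertices is rich. By Lemma~\ref{lem:greedy}, $X$ is the union of at most $3\kappa n^{1-2/c}$ cliques $Q$ and a set $X'$ with $|X'|\leq b$. The cliques $N[v,Q]$, for $v\in Y$, cover $E(Y,X\setminus X')$. The set $Y\cup X'$ is included in $X$ and has at most $2b$ vertices. By Theorem~\ref{thm:alphaA}, the edges inside it can be covered by $O(b^{2-2/c}\log^5 n)$ cliques. Since $b\leq 2|Y|$ and $b\leq n$, this proves (3).\vsp

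(4) \textit{Let $W\subseteq Y$ be a stable set of size $t$. Then every nonempty set $Z\subseteq R$ complete to $W$ is rich.}\vsp

If $|Z|>b$, this follows from the choice of $B$. So assume that $|Z|\leq b$. Let $B'$ be the set of common neighbours of $W$ in $B$. By the definition of $Y$, we have $|B\setminus B'|\leq \delta b/2$, and so $|B'|\geq b/2$. Since $Z\subseteq R$, every vertex of $Z$ has at least $\delta b/2-1\geq\delta b/4$ non-neighbours in $B'$. Let $F$ be the bipartite graph between $Z$ and a disjoint copy of $B'$, in which each vertex of $Z$ is joined to its non-neighbours in $B'$. Then $F$ has at least $(\delta/4)|Z||B'|$ edges.

Let $\mathscr{W}$ be the family of stable sets of size $\lfloor c/2\rfloor+1$ in $Z$. Then $|\mathscr{W}|\leq |Z|\,b^{c/2}$. Let $J\in\mathscr{W}$, and let $T\subseteq B'$ be its set of common $F$-neighbours. The sets $J$ and $T$ are disjoint, no edge of $G$ joins them, and $J\cup T$ is complete to $W$. Therefore
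\[
\alpha(T)\leq c-\lfloor c/2\rfloor-1<c/2.
\]
By (1), $|T|\leq q|B'|$, where $q=2c\,b^{-1/c}$. Apply Lemma~\ref{lem:drc} with $h=c^2$. We obtain $U\subseteq Z$ with $\alpha(U)\leq\lfloor c/2\rfloor$ and
\[
|U|\geq \Big((\delta/4)^{h}-(2c)^{h}\,b^{-c/2}\Big)|Z|\geq \tfrac12(\delta/4)^{h}|Z|,
\]
because $b$ is large. By Lemma~\ref{lem:ramsey}, $\omega(Z)\geq |U|^{2/c}/2$. The constant $(\delta/4)^h/2$ depends only on $c$, so $\omega(Z)\geq |Z|^{2/c}/\kappa$ for sufficiently large $\kappa$. This proves (4).\vsp

By (2) and (4), Lemma~\ref{lem:stars} applies to $A=Y$ and $R$. So $E(Y,R)$ can be covered by $O(|Y|\,n^{1-2/c}\log n)$ cliques. Together with (3), this covers $E(Y,V(G))$, and Theorem~\ref{thm:setA} follows.
\end{proof}

\end{document}
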